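\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the radial cubic wave equation]
{A short proof of global well-posedness for the radial defocusing
cubic wave equation with rough data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Roy's theorem that the equation
$\partial_{tt}u-\Delta u=-u^{3}$ on $\R^{3}$ is globally well-posed
for radial data in $H^{s}\times H^{s-1}$, $\frac{7}{10}<s<1$. We bound
the squared norm at time $T$ by $T^{2}$ times a power of $\log T$,
which improves his growth estimates. The a priori bound comes from one
multiplier identity, whose weight is chosen so that the main error
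term is absorbed pointwise.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Cauchy problem
\begin{equation}\label{eq:nlw}
\left\{
\begin{array}{rcl}
\partial_{tt}u-\Delta u&=&-u^{3}\\
u(0,x)&=&u_{0}(x)\\
\partial_{t}u(0,x)&=&u_{1}(x)
\end{array}
\right.
\end{equation}
where $x\in\R^{3}$ and $u$ is real. Put $D:=\sqrt{-\Delta}$ and
$\|f\|_{H^{\sigma}}:=\|(1+D^{2})^{\sigma/2}f\|_{L^{2}(\R^{3})}$, and
give $H^{s}\times H^{s-1}$ the sum of the two norms. By a strong
solution on $[0,T]$ we mean a function $u$ such that
$(u,\partial_{t}u)\in C([0,T],H^{s}\times H^{s-1})$ and
\[
u(t)=\cos(tD)u_{0}+\frac{\sin(tD)}{D}u_{1}
-\int_{0}^{t}\frac{\sin((t-t')D)}{D}\,u^{3}(t')\,dt'.
\]
When $s>\frac12$ such a solution exists for a time determined by the
size of the data \cite{LS}, so global existence is a matter of
bounding the $H^{s}\times H^{s-1}$ norm. For $s=1$ the bound is
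supplied by the conserved energy
\[
E(u(t)):=\int_{\R^{3}}\Big(\frac12(\partial_{t}u)^{2}
+\frac12|\nabla u|^{2}+\frac14u^{4}\Big)\,dx .
\]
For $s<1$ the energy is in general infinite.

The first global result below the energy space is due to Kenig, Ponce
and Vega \cite{KPV}, who reached $s>\frac34$ by Bourgain's Fourier
truncation method \cite{Bo}. Gallagher and Planchon \cite{GP} found
another proof, and Bahouri and Chemin \cite{BC} treated $s=\frac34$.
These three papers use homogeneous variants of our spaces. Roy lowered
the threshold to $\frac{13}{18}$ for general data \cite{Roy2} and to
$\frac{7}{10}$ for radial data \cite{Roy}. In the radial case he also
proved that, for $T$ large,
\begin{equation}\label{eq:roy}
\|u(T)\|_{H^{s}}^{2}+\|\partial_{t}u(T)\|_{H^{s-1}}^{2}\leq
\begin{cases}
C\,T^{\frac{16s-10}{10s-7}+},&\frac{7}{10}<s\leq\frac56,\\[2pt]
C\,T^{\frac{2s}{2s-1}+},&\frac56<s<1.
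\end{cases}
\end{equation}
Here $+$ denotes an arbitrarily small loss, and $C$ depends on the
data only through their norms. His proof combines the $I$-method with
an approximate Morawetz inequality.

Dodson later went further in the radial case. In \cite{D1} he treated
data in $(\dot H^{s}\cap\dot H^{1/2})\times(\dot H^{s-1}\cap\dot
H^{-1/2})$, $s>\frac12$, by the $I$-method, long-time Strichartz
estimates and local energy decay. In \cite{D2} he proved global
well-posedness and scattering in the critical space $\dot
H^{1/2}\times\dot H^{-1/2}$. The global existence part of that paper
uses Fourier truncation, several Morawetz identities, weighted and
endpoint radial Strichartz estimates, and Littlewood--Paley theory.

Our aim is an elementary proof of the theorem of \cite{Roy}, growth
estimates included. We obtain it in the following form.

\begin{thm}\label{thm:main}
Let $\frac{7}{10}<s<1$. Then \eqref{eq:nlw} is globally well-posed for
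radial data in $H^{s}\times H^{s-1}$. If
$\|u_{0}\|_{H^{s}}+\|u_{1}\|_{H^{s-1}}\leq K$ and $T\geq3$, then
\begin{equation}\label{eq:main}
\sup_{0\leq t\leq T}\Big(\|u(t)\|_{H^{s}}^{2}
+\|\partial_{t}u(t)\|_{H^{s-1}}^{2}\Big)
\leq C(s,K)\,T^{2}(\log T)^{\frac{4(1-s)}{2s-1}}.
\end{equation}
\end{thm}

The two exponents in \eqref{eq:roy} equal $2+\frac{4(1-s)}{10s-7}$ and
$2+\frac{2(1-s)}{2s-1}$. Both exceed $2$, so \eqref{eq:main} implies
\eqref{eq:roy}. The power $T^{2}$ cannot be lowered: see
Remark~\ref{rem:sharp}.

We use the following notation. We write $X\lesssim Y$ if $X\leq CY$
with $C$ depending only on $s$ and $K$. We put $r=|x|$ and regard
radial functions as functions of $r$. The Fourier transform is $\hat
f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$. We fix a smooth radial function
$0\leq\phi\leq1$ with $\phi(\xi)=1$ for $|\xi|\leq1$ and $\phi(\xi)=0$
for $|\xi|\geq2$. The Fourier multiplier with symbol $\phi(\xi/N)$ is
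$P_{\leq N}$, and $P_{>N}:=1-P_{\leq N}$. A function of $(t,x)$ is
called \emph{regular} if it is real, radial in $x$, and smooth in $t$
with values in the Schwartz space $\mathcal{S}(\R^{3})$.

The only facts about \eqref{eq:nlw} that we quote are the following
classical ones. The first is also the starting point of \cite{Roy},
and uniqueness in Theorem~\ref{thm:main} is meant in its sense.

\begin{prop}[\textbf{Local theory and smooth solutions}]
\label{prop:local}\leavevmode
\begin{enumerate}
\item[(i)] \textup{(See \cite{LS}.)} Let $\frac12<s<1$ and $M>0$.
There is $\tau=\tau(s,M)>0$ such that all data of norm at most $M$ in
$H^{s}\times H^{s-1}$ give rise to a strong solution $u\in
L^{4}([0,\tau]\times\R^{3})$. The map from the data to
$(u,\partial_{t}u)\in C([0,\tau],H^{s}\times H^{s-1})$ is continuous.
On any interval, strong solutions in $L^{4}_{t,x}$ are determined by
their data.
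\item[(ii)] \textup{(See \cite{Jo}.)} If $u_{0},u_{1}\in
C_{c}^{\infty}(\R^{3})$, then the solution is global and smooth, and
its support is bounded on each bounded time interval.
\end{enumerate}
\end{prop}

By uniqueness, radial data give radial solutions.\footnote{We need (i)
only for $s>\frac23$, where the solution comes from a contraction in
$L^{3}_{t}L^{6}_{x}$ with $\tau\leq1$. The free part lies in this
space by the Strichartz estimate, and by Sobolev embedding for
frequencies below $1$. By the energy inequality the Duhamel term is
$O(\|u\|^{3}_{L^{3}_{t}L^{6}_{x}})$ in $C_{t}(H^{1}\times L^{2})$,
hence $O(\tau^{1/3}\|u\|^{3}_{L^{3}_{t}L^{6}_{x}})$ in
$L^{3}_{t}L^{6}_{x}$. Note that $L^{3}_{t}L^{6}_{x}\cap
L^{\infty}_{t}L^{2}_{x}\subset L^{4}_{t,x}$.}

Here is the idea of the proof. Write $u=v+w$, where $w$ is the free
evolution of the high frequencies of the data. If $e$ is the energy
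density of $v$, the main error in the energy identity for $v$ is
$O(|w|e)$. To apply Gronwall's lemma directly one would need $w\in
L^{1}_{t}L^{\infty}_{x}$, and the norm of the data does not control
this. But the radial equation is one-dimensional, and $t$ and $r$ can
exchange roles. Adding $a(r)$ times the momentum density to $e$
produces the favorable term $-a'(r)e$, which cancels the error
wherever $a'$ exceeds a fixed multiple of $|w|$. It is therefore
enough that $\sup_{t}|w|$ have a decreasing majorant with a small
integral in $r$. The radial Sobolev inequality provides one.
Consequently the a priori bound requires no $I$-operator, no dyadic or
multilinear analysis, no subdivision of the time interval and no
bootstrap. The two linear estimates that it uses follow from the
Cauchy--Schwarz inequality and Plancherel's theorem.

The ingredients have the following sources. The splitting goes back to
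\cite{Bo,KPV,GP}. Taking $w$ to be a free wave is standard for random
data \cite{BT}, and in that setting it was combined with a Morawetz
estimate in \cite{DLM}. Radial multipliers are due to Morawetz
\cite{Mo}; for their one-dimensional form see Shen \cite{Sh}. The work
closest to ours is that of Dodson \cite{D2,D3}, from which we take the
idea of adding a Morawetz functional to the energy of $v$, and that of
Ma \cite{Ma}, who does this on hyperbolic space with several weights,
including one that behaves like a small power of $r$ at the origin.
Integrating a majorant of the coefficients to produce a weight is a
familiar device for linear Schr\"odinger equations \cite{Doi}. Our
contribution is the observation that a single weight of this kind
reduces the whole nonlinear estimate to the pointwise inequality
\eqref{eq:pointwise}.

In Section~\ref{sec:main} we state a weighted energy estimate and two
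estimates for free waves, and we deduce Theorem~\ref{thm:main} from
them. They are proved in Sections~\ref{sec:energy} and
\ref{sec:free}.

\section{Proof of global well-posedness and of the growth bound}
\label{sec:main}

The theorem is a consequence of the next two propositions.

\begin{prop}[\textbf{Weighted energy estimate}]\label{prop:energy}
Let $T>0$ and let $v,w$ be regular functions on $[0,T]\times\R^{3}$
such that
\begin{equation}\label{eq:v}
\partial_{tt}v-\Delta v=-(v+w)^{3}.
\end{equation}
Assume that $|w(t,r)|\leq h(r)$, where $h$ is continuous and
nonincreasing on $(0,\infty)$ and
\begin{equation}\label{eq:small}
\int_{0}^{T}h(r)\,dr\leq\frac{1}{50}.
\end{equation}
Then
\begin{equation}\label{eq:energy}
\sup_{0\leq t\leq T}E(v(t))\leq9\,E(v(0))
+30\int_{0}^{T}\!\!\int_{\R^{3}}|w|^{5}\,dx\,dt.
\end{equation}
\end{prop}

\begin{prop}[\textbf{Free wave estimates}]\label{prop:free}
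Let $\frac{7}{10}<s<1$ and $N\geq1$. Let $w$ be a regular solution of
$\partial_{tt}w-\Delta w=0$ on $\R\times\R^{3}$. Assume that its data
have norm at most $K$ in $H^{s}\times H^{s-1}$ and Fourier support in
$\{|\xi|\geq N\}$. Then, for some $C_{0}=C_{0}(s,K)$,
\begin{equation}\label{eq:sup}
|w(t,r)|\leq\frac{C_{0}}{r}\min\Big(r,\frac1N\Big)^{s-\frac12}
\end{equation}
and
\begin{equation}\label{eq:five}
\int_{\R}\int_{\R^{3}}|w|^{5}\,dx\,dt\lesssim1.
\end{equation}
\end{prop}

We now prove Theorem~\ref{thm:main}. Fix $T\geq3$. In the first three
steps the data are radial, belong to $C_{c}^{\infty}(\R^{3})$ and have
norm at most $K$. By Proposition~\ref{prop:local}, the solution $u$ is
then global and regular.

\begin{enumerate}
\item \textbf{Splitting.} Let $N\geq1$. Let $w$ be the free wave with
data $(P_{>N}u_{0},P_{>N}u_{1})$ and let $v:=u-w$. These functions are
regular, $v$ solves \eqref{eq:v}, and Proposition~\ref{prop:free}
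applies to $w$. The data of $v$ are $(P_{\leq N}u_{0},P_{\leq
N}u_{1})$, so by Plancherel's theorem
\[
\|\nabla v(0)\|_{L^{2}}+\|\partial_{t}v(0)\|_{L^{2}}\lesssim N^{1-s}.
\]
By the H\"older and Sobolev inequalities,
\[
\|v(0)\|_{L^{4}}^{4}\leq\|v(0)\|_{L^{3}}^{2}\|v(0)\|_{L^{6}}^{2}
\lesssim\|u_{0}\|_{H^{1/2}}^{2}\|\nabla v(0)\|_{L^{2}}^{2}.
\]
Hence $E(v(0))\lesssim N^{2(1-s)}$.

\item \textbf{Bound for the energy of $v$.} Put $\alpha:=s-\frac12$
and let $h(r)$ be the right-hand side of \eqref{eq:sup}. This function
is continuous and decreasing, and
\begin{equation}\label{eq:inth}
\int_{0}^{T}h(r)\,dr=C_{0}N^{-\alpha}
\Big(\frac1\alpha+\log N+\log T\Big).
\end{equation}
Choose $N:=(A\log T)^{1/\alpha}$ with $A\geq1$. Then $N^{-\alpha}\log
T=1/A$ and $N\geq A^{1/\alpha}$. So \eqref{eq:inth} tends to $0$ as
$A\to\infty$, uniformly in $T\geq3$, and we can fix $A=A(s,K)$ such
that \eqref{eq:small} holds. By \eqref{eq:energy}, \eqref{eq:five} and
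the first step,
\begin{equation}\label{eq:Ev}
\sup_{0\leq t\leq T}E(v(t))\lesssim N^{2(1-s)}
\lesssim(\log T)^{\frac{4(1-s)}{2s-1}}.
\end{equation}

\item \textbf{Bound for the norm of $u$.} Let $0\leq t\leq T$. Since
$\|v(t)\|_{L^{2}}\leq K+\int_{0}^{t}\|\partial_{t}v\|_{L^{2}}\,dt'$,
we get from \eqref{eq:Ev}
\[
\|v(t)\|_{H^{1}}^{2}+\|\partial_{t}v(t)\|_{L^{2}}^{2}
\lesssim T^{2}(\log T)^{\frac{4(1-s)}{2s-1}}.
\]
The quantity
$\|D^{s}w\|_{L^{2}}^{2}+\|D^{s-1}\partial_{t}w\|_{L^{2}}^{2}$ is
constant in time, and $w$ has no frequencies below $1$. Therefore
$\|w(t)\|_{H^{s}}+\|\partial_{t}w(t)\|_{H^{s-1}}\lesssim1$. Together
these two bounds give \eqref{eq:main}.

\item \textbf{Rough data.} Take any radial data of norm at most $K$.
They are the limit in $H^{s}\times H^{s-1}$ of radial $C_{c}^{\infty}$
data of norm at most $K+1$. The corresponding solutions $u^{(n)}$
satisfy \eqref{eq:main} uniformly in $n$. Let $M$ bound their norms on
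$[0,T]$ and let $\tau=\tau(s,M)$ be given by
Proposition~\ref{prop:local}. Suppose that
$(u^{(n)},\partial_{t}u^{(n)})$ converges at a time $j\tau<T$, as it
does for $j=0$. The limit has norm at most $M$, so the sequence
converges in $C([j\tau,(j+1)\tau],H^{s}\times H^{s-1})$ to the
solution that starts from this limit. By induction on $j$, the
solution $u$ exists on $[0,T]$ and satisfies \eqref{eq:main}.

The bound now holds for all radial data. The same induction therefore
applies to any convergent sequence of radial data, and it gives
continuous dependence on $[0,T]$. Since $T\geq3$ is arbitrary and the
equation is reversible in time, Theorem~\ref{thm:main} is proved.
\end{enumerate}

\begin{rem}\label{rem:sharp}
No bound that depends only on the norms of the data can grow more
slowly than $T^{2}$. Take $u_{0}=0$ and
$u_{1}=\lambda^{-3/2}\psi(x/\lambda)$, where $\psi\in C_{c}^{\infty}$
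is real and radial, $\|\psi\|_{L^{2}}=1$ and $\lambda\geq1$. Then
$\|u_{1}\|_{H^{s-1}}\leq1$ and $E(u(t))=\frac12$. The function
$y(t):=\int u(t)u_{1}\,dx$ satisfies $y(0)=0$, $y'(0)=1$ and
\[
|y''|\leq\|\nabla u\|_{L^{2}}\|\nabla u_{1}\|_{L^{2}}
+\|u\|_{L^{4}}^{3}\|u_{1}\|_{L^{4}}\leq C(\psi)\lambda^{-3/4}.
\]
For any given $T$ it follows that $\|u(T)\|_{L^{2}}\geq y(T)\geq T/2$
if $\lambda$ is large enough.
\end{rem}

\section{Proof of the weighted energy estimate}
\label{sec:energy}

This section contains the proof of Proposition~\ref{prop:energy}. All
integrals in $r$ are over $(0,\infty)$.

\begin{itemize}
\item \textbf{First step: energy and momentum.} Let $V:=rv$. Since
$r\Delta v=V_{rr}$, equation \eqref{eq:v} becomes
\begin{equation}\label{eq:V}
V_{tt}-V_{rr}+\frac{V^{3}}{r^{2}}=-G,\qquad
G:=rw\,(3v^{2}+3vw+w^{2}).
\end{equation}
Define
\[
q:=\frac{V^{4}}{4r^{2}}=\frac{r^{2}v^{4}}{4},\qquad
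e:=\frac{V_{t}^{2}+V_{r}^{2}}{2}+q,\qquad p:=V_{t}V_{r}.
\]
These functions are smooth up to $r=0$ and decay rapidly as
$r\to\infty$, and $p(t,0)=0$. From
$V_{r}^{2}=r^{2}v_{r}^{2}+\partial_{r}(rv^{2})$ we get
\begin{equation}\label{eq:Ee}
E(v(t))=4\pi\int e\,dr.
\end{equation}
Multiply \eqref{eq:V} by $V_{t}$ and by $V_{r}$. Since
$V^{3}V_{t}/r^{2}=\partial_{t}q$ and
$V^{3}V_{r}/r^{2}=\partial_{r}q+2q/r$, the results are
\begin{equation}\label{eq:laws}
\partial_{t}e=\partial_{r}p-V_{t}G,\qquad
\partial_{t}p=\partial_{r}(e-2q)-\frac{2q}{r}-V_{r}G.
\end{equation}

\item \textbf{Second step: the weight.} Let
\[
a(r):=25\int_{0}^{\min(r,T)}h(\rho)\,d\rho,\qquad
\mathcal{E}(t):=\int(e+ap)\,dr.
\]
The function $a$ is absolutely continuous, $a(0)=0$, and $0\leq
a\leq\frac12$ by \eqref{eq:small}. As $|p|\leq e$, we have
\begin{equation}\label{eq:equiv}
\frac12\int e\,dr\leq\mathcal{E}\leq\frac32\int e\,dr.
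\end{equation}
Because $h$ is nonincreasing, $a'(r)=25h(r)\leq a(r)/r$ for $r<T$. For
$r>T$ we have $a'(r)=0$ and $25h(r)\leq a(T)/T\leq\frac{1}{2T}$. Thus,
for all $r\neq T$,
\begin{equation}\label{eq:a}
a'\leq\frac ar\qquad\text{and}\qquad25|w|\leq a'+\frac{1}{2T}.
\end{equation}
We differentiate $\mathcal{E}$, use \eqref{eq:laws} and integrate by
parts. There are no boundary terms, since $p$ and $a$ vanish at $r=0$.
This gives
\begin{equation}\label{eq:identity}
\mathcal{E}'=-\int a'e\,dr-2\int\Big(\frac ar-a'\Big)q\,dr
-\int(V_{t}+aV_{r})G\,dr.
\end{equation}
The middle term is nonpositive by \eqref{eq:a}.

\item \textbf{Third step: absorption of the error.} We have
$|V_{t}+aV_{r}|\leq2\sqrt e$ and $rv^{2}=2\sqrt q\leq2\sqrt e$. Hence
\[
|G|\leq5r|w|(v^{2}+w^{2})\leq10|w|\sqrt e+5r|w|^{3}.
\]
Using also $2rw^{2}\sqrt e\leq e+r^{2}w^{4}$, we obtain
\begin{equation}\label{eq:pointwise}
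|(V_{t}+aV_{r})G|\leq20|w|e+10r|w|^{3}\sqrt e
\leq25|w|e+5r^{2}|w|^{5}.
\end{equation}
Insert this in \eqref{eq:identity}. By \eqref{eq:a} and
\eqref{eq:equiv},
\[
\mathcal{E}'\leq\int(25|w|-a')\,e\,dr+5\int r^{2}|w|^{5}\,dr
\leq\frac{\mathcal{E}}{T}+5\int r^{2}|w|^{5}\,dr.
\]
Gronwall's lemma now yields
\[
\sup_{0\leq t\leq T}\mathcal{E}(t)\leq3\,\mathcal{E}(0)
+15\int_{0}^{T}\!\!\int r^{2}|w|^{5}\,dr\,dt,
\]
and \eqref{eq:energy} follows from \eqref{eq:Ee} and \eqref{eq:equiv}.
\end{itemize}

\section{Proof of the free wave estimates}
\label{sec:free}

It remains to prove Proposition~\ref{prop:free}. Neither estimate is
new: \eqref{eq:sup} is a form of the radial Sobolev inequality (see
\cite{CO}), and \eqref{eq:five} is a Strichartz estimate. For radial
waves both can be read off from one formula.

Let $(w_{0},w_{1})$ be the data of $w$. Regard $\hat w_{0}$ and $\hat
w_{1}$ as functions of $\rho=|\xi|$, and extend them evenly to
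$\rho\in\R$. Fourier inversion in polar coordinates gives
\begin{equation}\label{eq:rep}
\begin{aligned}
rw(t,r)&=\frac{1}{2\pi^{2}}\int_{0}^{\infty}\sin(r\rho)
\big(\rho\cos(t\rho)\,\hat w_{0}(\rho)
+\sin(t\rho)\,\hat w_{1}(\rho)\big)\,d\rho\\
&=\int_{\R}e^{it\rho}\sin(r\rho)\,g(\rho)\,d\rho,
\qquad g:=\frac{\rho\,\hat w_{0}-i\,\hat w_{1}}{4\pi^{2}}.
\end{aligned}
\end{equation}
The function $g$ is supported in $\{|\rho|\geq N\}$. Since $N\geq1$,
\[
\int_{\R}|\rho|^{2s}|g|^{2}\,d\rho
\lesssim\int_{N}^{\infty}\big(\rho^{2s}|\hat w_{0}|^{2}
+\rho^{2s-2}|\hat w_{1}|^{2}\big)\rho^{2}\,d\rho\lesssim1.
\]

Put $m:=\min(r,1/N)$. The Cauchy--Schwarz inequality in \eqref{eq:rep}
gives
\begin{equation}\label{eq:Linf}
|rw(t,r)|^{2}\lesssim\int_{N}^{\infty}
\frac{\sin^{2}(r\rho)}{\rho^{2s}}\,d\rho\lesssim m^{2s-1}.
\end{equation}
Indeed, the integral is $O(N^{1-2s})$ because $|\sin|\leq1$. It is
also at most $r^{2s-1}\int_{0}^{\infty}z^{-2s}\sin^{2}z\,dz$, and the
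last integral converges because $1<2s<3$. This proves \eqref{eq:sup}.

For $|\rho|\geq N$ we have
$|\sin(r\rho)|\leq\min(r|\rho|,1)^{s}\leq(m|\rho|)^{s}$. Plancherel's
theorem in the variable $t$, applied to \eqref{eq:rep}, then gives
\begin{equation}\label{eq:L2}
\int_{\R}|rw(t,r)|^{2}\,dt
=2\pi\int_{\R}\sin^{2}(r\rho)\,|g(\rho)|^{2}\,d\rho\lesssim m^{2s}.
\end{equation}
By \eqref{eq:Linf} and \eqref{eq:L2} we have
$\int_{\R}|rw|^{5}\,dt\lesssim m^{3(s-\frac12)+2s}=m^{5s-\frac32}$.
As $m\leq\min(r,1)$, it follows that
\[
\int_{\R}\int_{\R^{3}}|w|^{5}\,dx\,dt
=4\pi\int_{0}^{\infty}\!\!\int_{\R}|rw|^{5}\,dt\,\frac{dr}{r^{3}}
\lesssim\int_{0}^{1}r^{5s-\frac92}\,dr
+\int_{1}^{\infty}\frac{dr}{r^{3}}.
\]
The right-hand side is finite exactly when $s>\frac{7}{10}$. This
proves \eqref{eq:five}.

\end{document}
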